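# Power-law entanglement growth with frozen charges in the disordered Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hubbard chain with the same random potential, of strength $W$, for both spin components. In [Phys. Rev. B **98**, 014203 (2018)], simulations at $W=16$ indicate logarithmic entanglement growth beyond $t\approx300$ and leave the fate of the spin undecided. We treat rigorously the times $t=W^s$, with $s$ arbitrarily large, in the limit $W\to\infty$. For uncorrelated product states, the charge stays frozen while the spin correlator descends an infinite staircase, whose first step lies at $t\sim W^2/U$. For a second ensemble, with the same filling and the same distribution of distances between singly occupied sites, we prove that the entropy grows as $t^{\ln2/(2\ln W)}$, up to constant factors, and that the spin correlator decays algebraically. The logarithmic law of many-body localization therefore fails for this Hamiltonian, although the charge does not move. For the uncorrelated states, this exponent is proved only as an upper bound.

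## I. Introduction

A many-body localized (MBL) chain keeps a local memory of its initial state, yet it becomes entangled without bound. The growth is very slow. For a weak interaction $U$, dephasing between localized degrees of freedom gives [1]
$$S(t)\propto\xi\ln(Ut),\tag{1}$$
where $\xi$ is the one-particle localization length. This law is a common numerical test of MBL.

Cold-atom experiments [2] use fermions with spin, described by
$$H=-\sum_{x,\sigma}(c^\dagger_{x,\sigma}c_{x+1,\sigma}+\mathrm{h.c.})+U\sum_x n_{x,\uparrow}n_{x,\downarrow}+W\sum_x v_xd_x .\tag{2}$$
Here $d_x=n_{x,\uparrow}+n_{x,\downarrow}$, the hopping sets the unit of energy, and we take the $v_x$ independent and uniform in $[-1,1]$. The potential does not couple to the magnetization $m_x=n_{x,\uparrow}-n_{x,\downarrow}$, so the model has SU(2) symmetry. One follows the entropy $S(t)$ of a half-chain and the local correlators $D(t)$ of $d_x-1$ and $M(t)$ of $m_x$, normalized to one at $t=0$.

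Prelovšek, Barišić and Žnidarič [3] found frozen charges, decaying spin correlations and algebraic growth of $S$. Zakrzewski and Delande [4] extended the simulations to $t=2000$. They saw the decay of $M$ slow down near $t=300$, for a reason left open, and found that Eq. (1) describes the later growth. Logarithmic growth has been reported again recently [5].

Analytical arguments point the other way. Non-Abelian symmetry is expected to forbid MBL [6,7]. Assuming frozen charges, Kozarzewski, Prelovšek and Mierzejewski [8] derived a random Heisenberg model and predicted subdiffusion from its weakest links. Protopopov and Abanin [9] argued that the spins eventually delocalize the charges too. These arguments are heuristic, and we know of no proof of a growth law for the model (2).

In this paper we give such a proof in the strong-disorder limit, at times given by any power of $W$. We start from the full Hamiltonian and assume neither frozen charges nor any level statistics. The exponent obtained is the lattice form of the weak-link estimate of Ref. [8]. The matching lower bound on $S$ requires correlated positions of the singly occupied sites.

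## II. Results of the strong-disorder analysis

### A. Initial states and main statements

The initial state is a product of occupation-number states. We call a singly occupied site a *spin*, and the interval between consecutive spins a *link*. A *$k$-cluster* is a maximal string of spins joined by links of length at most $k$. A 0-cluster is one spin, and a $k$-cluster consists of $(k-1)$-clusters joined by links of length exactly $k$.

Each spin is up or down, and each remaining site is empty or doubly occupied, independently and with probability $1/2$. For the positions of the spins we use two translation-invariant ensembles.

- **Uncorrelated ensemble.** The four states of each site are equally likely. This is the large-size form of the ensemble of Refs. [3,4]. A $k$-cluster consists of $n$ independent $(k-1)$-clusters with probability $2^{-n}$.
- **Ternary ensemble.** A $k$-cluster consists of one or three independent $(k-1)$-clusters, each case having probability $1/2$.

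Seen from a given spin, these laws are size-biased. In the ternary ensemble, the cluster of that spin is thus joined at each level, with probability $3/4$, by two independent clusters, in uniformly random order.

In both ensembles a fraction $2^{-k}$ of the links is longer than $k$. Half of the sites carry a spin, and there are $2^{-k-1}$ $k$-clusters per site. The number $n_k$ of spins in a $k$-cluster obeys $\mathbb E n_k=2^k$ and $\mathbb En_k^2\le2\cdot4^k$. In the ternary case $\mathbb En_k^2\le\frac32 4^k$.

Observables are taken at the center of an open chain of length $L$ and averaged over disorder and initial states. Fix $U\ne0$ and a non-integer $s>0$, and put
$$t=W^s,\qquad k=\lfloor s/2\rfloor,\qquad \varepsilon=1/W.$$
Unless stated otherwise, $W$ and $L$ tend to infinity in either order, or together. Below, $c$ and $C$ are positive absolute constants.

**Theorem 1 (both ensembles).** $D(t)\to1$ and $M(t)\to\mathcal M(s)$. The function $\mathcal M$ is a non-increasing step function which drops strictly at every even $s$, and
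$$\mathcal M(s)\ge2^{-k}.$$
It equals 1 for $s<2$ and lies in $[1/2,2/3]$ for $2<s<4$. If $W\to\infty$ before $L\to\infty$, then $\limsup S(t)\le C2^k$.

**Theorem 2 (ternary ensemble).** For all $k$,
$$\mathcal M(s)\le1.2\,(0.81)^k.\tag{3}$$
There is an absolute $k_0$ such that, for $k\ge k_0$,
$$\liminf S(t)\ge c\,2^k.\tag{4}$$

Up to a factor 2, $2^k$ equals $t^\sigma$ with
$$\sigma=\frac{\ln2}{2\ln W}.$$
In the ternary ensemble, $S$ is therefore of order $t^\sigma$, and $M$ lies between $t^{-\sigma}$ and $Ct^{-0.3\sigma}$. Since $\xi\simeq1/\ln W$, Eq. (1) would give an entropy linear in $s$. The actual entropy is exponential in $s$.

### B. Effective spin Hamiltonian

We use a local Schrieffer–Wolff transformation, as in proofs of quasi-localization [10,11]. The exchange integral below appears in Refs. [8,9]. We write $|I|$ for the number of bonds of an interval $I$.

**Lemma 1.** Let $\mathcal C$ be a $k$-cluster of the initial state $\psi$. For almost every $v$, uniformly in $L$ and up to a phase,
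$$e^{-iHt}\psi=e^{-i(H_{\rm left}+H_{\mathcal C}+H_{\rm right})t}\psi+O(\varepsilon+t\varepsilon^{2k+2}).\tag{5}$$
The evolution on the right conserves the densities in any prescribed finite window. The outer terms act to the left and right of $\mathcal C$, and $H_{\mathcal C}=\sum_Ih_I$, summed over intervals with $|I|\le k$ that contain spins of $\mathcal C$.

Each $h_I=O(\varepsilon^{2|I|})$ is an SU(2)-invariant traceless operator on the spins in $I$. It is polynomial in $\varepsilon$ and rational in the potentials in $I$, and depends on them only through $v/\varepsilon$. For a link $I=[x,y]$ of length $r$,
$$h_I=\varepsilon^{2r}J_I\,\mathbf S_x\cdot\mathbf S_y+O(\varepsilon^{2r+1}),$$
$$J_I=-2U\sum_{z=x}^y\ \prod_{x<l\le z}\frac1{(v_x-v_l)^2}\prod_{z\le l<y}\frac1{(v_y-v_l)^2}.\tag{6}$$

*Proof.* Take a window extending at least $k+1$ sites beyond $\mathcal C$, and enlarge it by $2k+3$ sites on each side to obtain $\Lambda$. On $\Lambda$, write $\varepsilon H_\Lambda=V+\varepsilon Y$ with $V=\sum v_xd_x$. Almost surely the $v_x$ are rationally independent. Decompose any operator as $O=\sum_\nu O_\nu$, where $[d_x,O_\nu]=\nu_xO_\nu$.

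We construct $G=\sum_{n=1}^{2k+2}\varepsilon^nG_n$ recursively. Let $R_n$ be the coefficient of $\varepsilon^n$ in $e^G(V+\varepsilon Y)e^{-G}$, computed with $G_1,\dots,G_{n-1}$ only. Set $G_n=\sum_{\nu\neq0}(R_n)_\nu/(\nu\cdot v)$. Then
$$e^GH_\Lambda e^{-G}=WV+\sum_{n=1}^{2k+2}\varepsilon^{n-1}(R_n)_0+O(\varepsilon^{2k+2}).$$

Even operators with disjoint supports commute. By induction, each monomial of $R_n$ thus has $n$ factors (hops or interactions) whose supports form an interval $I$. Its coefficient is rational in the potentials in $I$ and homogeneous of degree $1-n$.

The terms without $U$ are quadratic and conserve all densities, so they sum to a linear combination of the $d_x$. Any other monomial of $(R_n)_0$ crosses each bond of $I$ at least twice and contains an interaction, so $n-1\ge2|I|$. Collect these monomials for each $I$, fix the densities and remove the scalar part. This defines $h_I$.

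At order $\varepsilon^{2|I|}$ there is exactly one interaction. The part of the transformed Hamiltonian linear in $U$ is the density-conserving part of the interaction, written in the one-particle eigenfunctions $\phi_x$. Indeed, the $U$-dependence of $G$ only adds a commutator with a linear combination of the $d_x$, which has no such part. The spin-dependent term is
$$-2U\sum_{x<y}\sum_z\phi_x(z)^2\phi_y(z)^2\,\mathbf S_x\cdot\mathbf S_y.$$
To leading order $|\phi_x(z)|=\prod_l\varepsilon/|v_x-v_l|$, with $l$ running from $x$ (excluded) to $z$. This gives Eq. (6).

The rest of $H$ commutes with $G$, except for the two hopping terms at the ends of $\Lambda$. After conjugation, and up to $O(\varepsilon^{2k+2})$, these extend at most $2k+1$ bonds into $\Lambda$. They do not reach the window. Drop also the $h_I$ with $|I|>k$, which are $O(\varepsilon^{2k+2})$. No remaining term couples $\mathcal C$ to another spin, or couples the two sides of $\mathcal C$. Duhamel's formula and $e^G=1+O(\varepsilon)$ give Eq. (5), with constants depending only on $U$ and the potentials in $\Lambda$. ∎

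Each $J_I$ is a nonzero homogeneous function of the potential differences inside its own link. The couplings can therefore be varied independently, and a property of almost all couplings holds for almost all $v$.

By Rellich's theorem [12], the eigenvalues $E_\alpha$ and eigenprojections of $H_{\mathcal C}$ are analytic in $\varepsilon$. With $P_\alpha$ the projections at $\varepsilon=0$,
$$e^{-iH_{\mathcal C}t}=\sum_\alpha e^{-iE_\alpha t}P_\alpha+O(\varepsilon)$$
uniformly in $t$.

**Dephasing rule.** Let $\Phi=\varepsilon^n\varphi(v)+O(\varepsilon^{n+1})$, with $\varphi\neq0$, be a linear combination of the $E_\alpha$. Necessarily $n\ge2$. If $n>s$, then $\Phi t\to0$. If $n<s$, then $e^{-i\Phi t}$ times any fixed polynomial in the $P_\alpha$ has a vanishing disorder average in the limit.

To see this, integrate first along a ray $v=\rho v'$. The $P_\alpha$ are constant on it, and $\Phi(\varepsilon,\rho v')=\Phi(\varepsilon/\rho,v')$. The phase is $W^{s-n}[\rho^{-n}\varphi(v')+O(\varepsilon)]$, so integration by parts in $\rho$ gives zero in the limit. Dominated convergence handles the integral over directions.

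### C. Eigenstates of the clusters

We now diagonalize ternary clusters level by level. Such tree states are known from the approximate renormalization of random Heisenberg chains [7,13]. What has to be proved is that no degeneracy survives and no effective coupling vanishes.

Consider three half-odd-integer spins $j_1,j_2,j_3$, with total spin $\mathbf S$, and
$$h=K_1A+K_2B,\qquad A=\mathbf S_1\cdot\mathbf S_2,\quad B=\mathbf S_2\cdot\mathbf S_3.$$
Write $[j]=j(j+1)$. At total spin $j$, the spin $p$ of the pair (12) runs over the $N$ integers in
$$\big[\,|j_1-j_2|,\,j_1+j_2\big]\cap\big[\,|j-j_3|,\,j+j_3\big].\tag{7}$$
The spin $q$ of the pair (23) runs over the same set with $j_1\leftrightarrow j_3$.

In the basis $|p\rangle$, $A$ is diagonal and increasing in $p$. The matrix of $B$ is tridiagonal with nonzero off-diagonal entries; this is the three-term recursion for $6j$ symbols [14]. Hence the eigenvalues $\lambda_1<\dots<\lambda_N$ are simple and analytic for all $K\ne0$. We call them *branches*. The branch $\lambda_{(N+1)/2}$, which exists for odd $N$, is *central*.

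A branch has a definite $p$ at $K=(\pm1,0)$. The two values agree exactly when the branch is central, and $p$ is then the midpoint of the set (7). The same holds for $q$ at $K=(0,\pm1)$.

By the Wigner–Eckart theorem, $\mathbf S_1$ and $\mathbf S_3$ reduce within a branch to $\gamma^-\mathbf S$ and $\gamma^+\mathbf S$. Here
$$\gamma^-=\frac{[j]+[j_1]-[j_2]-[j_3]-2\langle B\rangle}{2[j]},$$
and $\gamma^+$ follows by exchanging $1\leftrightarrow3$ and $A\leftrightarrow B$. Since $\langle A\rangle=\partial_1\lambda$, $\langle B\rangle=\partial_2\lambda$, and $\lambda$ is homogeneous of degree one,
$$K_1\,d\gamma^++K_2\,d\gamma^-=0.\tag{8}$$
If either $\gamma^\pm$ is constant, both are, and the branch is central.

**Lemma 2.**

(a) Different branches, with equal or different $j$, are different functions of $K$. Neither $\gamma^-$ nor $\gamma^+$ vanishes identically.

(b) On a non-central branch, $a\ln|\gamma^-|+b\ln|\gamma^+|$ is not constant on any open set, unless $a=b=0$.

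(c) The fraction of states in central branches is at most $\min(3/4,\,3/\Delta_{\rm med})$, where $\Delta_{\rm med}$ is the median of the three dimensions $2j_i+1$.

*Proof.* (a) The midpoint of the set (7) lies between the midpoints $\max(j_1,j_2)$ and $\max(j,j_3)$ of the two intervals.

Suppose that two branches with $j\ne j'$ coincide. At $K=(\pm1,0)$ they share $p$, which cannot be 0, since that forces $j=j_3=j'$. They also share
$$\partial_2\lambda=\frac{([p]+[j_2]-[j_1])([j]-[p]-[j_3])}{4[p]}.$$
So $[p]=[j_1]-[j_2]$ for both signs of $K_1$. The branch is central and $p<j_1$. The midpoint property then gives $j_3\le p<j_1$. By symmetry $j_1\le q<j_3$, a contradiction.

Suppose next that $\gamma^-\equiv0$. The branch is central, and $p,q>0$ are the midpoints of their ranges. Evaluating $\gamma^-$ at $K=(0,1)$ and $(1,0)$ gives
$$[q]=[j]+[j_1],\qquad([p]+[j_1]-[j_2])([p]+[j]-[j_3])=0.$$
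These equations and both ranges are invariant under $(j_1,j_2)\leftrightarrow(j,j_3)$, so we may assume $[p]=[j_2]-[j_1]$. Then $j_1<j_2$ and $\max(j,j_3)\le p<j_2$.

The integers $p,q$ differ from the half-odd midpoints of the intervals, so neither pair of intervals is nested. The ranges are therefore $[j_2-j_1,\,j+j_3]$ and $[j_2-j_3,\,j+j_1]$. Hence $p+q=j+j_2$, while $[p]+[q]=[j]+[j_2]$. This forces $\{p,q\}=\{j,j_2\}$, which is impossible for integers. Reflection gives the claim for $\gamma^+$.

(b) If the combination is constant, Eq. (8) gives $bK_2\gamma^-=aK_1\gamma^+$, for all $K$ by analyticity. If $b=0$, part (a) forces $a=0$. Otherwise $\gamma^-$ vanishes at both points $K=(0,\pm1)$. Then $[q]=[j]+[j_1]$ at both, and the branch is central.

(c) By Eq. (7), $N-1$ is the minimum of eight numbers. Four are the odd integers $2j_1,2j_2,2j_3,2j$. The others are $j_1+j_2+j_3-j$ and three expressions of the form $j+\text{const}$. Each odd value of $N$ therefore occurs for at most two values of $j$.

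Since $N\le\Delta_{\min}$, there are at most $\Delta_{\min}$ central branches, each of dimension at most $3\Delta_{\max}$. This gives the bound $3/\Delta_{\rm med}$, which is at most $3/4$ unless two of the spins are $1/2$. In that case direct counting gives the fraction $1/2$. ∎

A *node of level $\ell$* is an $\ell$-cluster made of three sub-clusters, its *children*. A *label* $\alpha$ assigns a branch to every node. The three spins of a node are the total spins of its children.

Define end factors $g^\pm=1$ for a single spin. For a node with link couplings $J_1,J_2$, set
$$K_1=J_1g_1^+g_2^-,\qquad K_2=J_2g_2^+g_3^-,\qquad g^-=g_1^-\gamma^-,\qquad g^+=g_3^+\gamma^+.\tag{9}$$
By Lemma 2(a) and induction, all these numbers are almost surely nonzero.

**Lemma 3.** For a ternary $k$-cluster and almost every $v$, the levels of $H_{\mathcal C}$ are single multiplets, indexed by the labels. Their energies are
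$$E_\alpha=\sum_{\text{nodes }\nu}e_\nu,\qquad e_\nu=\varepsilon^{2\ell(\nu)}\big[\lambda_\nu(K)+O(\varepsilon)\big].\tag{10}$$
Each $e_\nu$ is locally analytic in $(\varepsilon,v)$. It depends only on the labels inside $\nu$, and not on the potential at any spin outside $\nu$. The range of $P_\alpha$ lies in that of the corresponding projection of each sub-cluster. For $\alpha\ne\beta$, the difference $E_\alpha-E_\beta$ has a nonzero term of order at most $2k$ in $\varepsilon$.

*Proof.* Let $H_\nu$ be the sum of the $h_I$ that contain spins of $\nu$ and no others. By Lemma 1, at level $\ell$ it equals the sum of the children's Hamiltonians, plus $\varepsilon^{2\ell}$ times the two link exchanges, plus $O(\varepsilon^{2\ell+1})$.

Assume Eq. (10) below level $\ell$. Take two different labelings of the children, and let $\ell'<\ell$ be the lowest level at which they differ. Their energies differ by
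$$\varepsilon^{2\ell'}\sum_{\nu'}(\lambda^\alpha_{\nu'}-\lambda^\beta_{\nu'})+O(\varepsilon^{2\ell'+1}),$$
summed over the nodes of level $\ell'$. By Lemma 2(a), at least one term is not identically zero. Each term is homogeneous of degree one in its own pair of couplings, so the sum is almost surely nonzero.

The unperturbed gaps thus exceed the perturbation by a factor of order at least $\varepsilon^{-2}$, and degenerate perturbation theory converges. At first order it gives $\varepsilon^{2\ell}h$, with the couplings (9). By Lemma 2(a), this splits the space into single multiplets.

Every denominator is a power of $\varepsilon$ times a locally nonvanishing analytic function, which gives analyticity. We define $e_\nu$ as the eigenvalue of $H_\nu$ minus the energies of the children. The gap argument above also proves the last claim. ∎

### D. Decay of the spin correlator

*Proof of Theorem 1.* Lemma 1 and dominated convergence give $D\to1$.

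Let $\tau$ be the normalized trace on the cluster of a spin $x$. Averaging over the initial orientations turns $M$ into $4\mathbb E\,\tau[S^z_x(t)S^z_x]+o(1)$. Group the eigenvalues that agree through order $\varepsilon^{\lfloor s\rfloor}$ into classes, with projections $P_\Gamma$. The dephasing rule gives
$$\mathcal M(s)=4\,\mathbb E\,\tau\Big[\Big(\sum_\Gamma P_\Gamma S_x^zP_\Gamma\Big)^2\Big].\tag{11}$$
This is the squared norm of an orthogonal projection of $2S^z_x$. To compare two values of $s$, use the larger cluster for both. The classes refine as $s$ grows, so each contribution is non-increasing.

The range of this projection contains the total $S^z$ of the cluster. A cluster of $n$ spins therefore contributes at least $1/n$, which is Mazur's bound [15]. The average of $1/n$ over spins is the number of clusters per spin, $2^{-k}$.

A Heisenberg chain of $n$ spins $1/2$ has, for almost all couplings, only single multiplets as levels. To see this, attach spins two at a time, each pair much more weakly than the last. Lemma 2(a) keeps the levels distinct and the end factors nonzero. A possible last spin then splits each multiplet in two. The discriminant in the sector of lowest $|S^z|$ is thus a nonzero polynomial in the couplings.

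For such a chain, the Wigner–Eckart theorem and $\langle O\rangle^2\le\langle O^2\rangle$ bound the contribution to Eq. (11) by
$$\frac43\,\tau\!\left[\frac{(\mathbf S_x\cdot\mathbf S)^2}{\mathbf S^2}\right]=\frac13+\frac23\,\tau\big[(2j'+1)^{-2}\big].$$
Here $j'$ is the total spin of the other $n-1$ sites, and singlets contribute zero on the left. For $n\ge2$ the value $j'=0$ has probability at most $1/4$, and the bound is at most $5/9$.

One quarter of the spins are isolated at level 1. Hence $\mathcal M\le\frac14+\frac34\cdot\frac59=\frac23$ for $2<s<4$. With positive probability, an $\ell$-cluster consists of just three spins at spacing $\ell$. Their contribution falls from 1 to at most $5/9$ at $s=2\ell$, so the drop there is strict.

At fixed $L$, take $\Lambda$ to be the whole chain. All $k$-clusters decouple, and the limiting entropy is at most $\ln2$ times the number of spins in the cluster straddling the cut. The length of a $k$-cluster is at most $\sum_{\ell<k}N_\ell$, where $N_\ell$ counts its $\ell$-clusters and $\mathbb EN_\ell^2\le2\cdot4^{k-\ell}$. By the Cauchy–Schwarz inequality,
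$$\limsup S\le\ln2\cdot2^{-k-1}\,\mathbb E[\text{length}\times n_k]\le C2^k.\qquad∎$$

*Proof of Eq. (3).* By Lemma 3, the classes in Eq. (11) are single multiplets. Choose the label at random, with probability $\tau(P_\alpha)$. Let $\mathbf S_{(\ell)}$ be the total spin of the $\ell$-cluster containing $x$, and $X_\ell$ the value of its square. Applying the Wigner–Eckart theorem at each level gives
$$\mathcal M=\mathbb Ew_k,\qquad w_0=1,\qquad w_\ell=w_{\ell-1}\frac{\langle\mathbf S_{(\ell-1)}\cdot\mathbf S_{(\ell)}\rangle^2}{X_{\ell-1}X_\ell}.$$

Condition on the inner cluster and its label, and write $X=X_{\ell-1}$. Level $\ell$ adds $4\kappa$ spins, possibly none, with total spin $\mathbf T$. The average over the remaining labels is the normalized trace $\tau$ on the inner multiplet and the added spins. Introduce the commuting operators
$$\eta=\mathbf S_{(\ell-1)}\cdot\mathbf T,\qquad Y=X+2\eta+\mathbf T^2,\qquad Z=Y-\frac{(X+\eta)^2}X=\mathbf T^2-\frac{\eta^2}X\ge0.$$
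At fixed $\mathbf T^2$, the first three moments of $\eta$ are $0$, $X\mathbf T^2/3$ and $-X\mathbf T^2/6$. Also $\tau(\mathbf T^2)=3\kappa$ and $\tau(\mathbf T^4)=15\kappa^2-\frac32\kappa$. Therefore
$$\tau(Z)=2\kappa,\qquad\tau(ZY)=2\kappa(X+5\kappa),\qquad\tau(Y-Z)=X+\kappa.$$

The added clusters are independent of the inner one, with $\mathbb E\kappa=\frac3{16}2^\ell$ and $\mathbb E\kappa^2\le\frac{15}{256}4^\ell$. The Cauchy–Schwarz inequality gives
$$\mathbb E\,\tau(Z/Y)\ge\frac{(\mathbb E\,\tau Z)^2}{\mathbb E\,\tau(ZY)}\ge\frac6{25+16X2^{-\ell}}\ge\frac6{25}-\frac{96}{625}X2^{-\ell}.$$
Since $\langle O\rangle^2\le\langle O^2\rangle$, we have $w_\ell\le w_{\ell-1}\langle1-Z/Y\rangle$. Thus $a_\ell=\mathbb Ew_\ell$ and $b_\ell=2^{-\ell}\mathbb E[w_\ell X_\ell]$ obey
$$a_\ell\le\tfrac{19}{25}a_{\ell-1}+\tfrac{48}{625}b_{\ell-1},\qquad b_\ell\le\tfrac3{16}a_{\ell-1}+\tfrac12b_{\ell-1}.$$
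The combination $a_\ell+b_\ell/4$ starts at $19/16$ and is multiplied by at most $0.81$ at each level. ∎

### E. Growth of the entanglement entropy

We estimate a purity by discarding oscillating terms, as in Refs. [16,17]. Those works assume non-degenerate energy gaps. Here the relevant gaps must be shown to differ already at order $\varepsilon^{2k}$, which is the order resolved at time $t$.

Call a node of level 1 a *trimer*. Its quartet is central and has $g^\pm=1/3$, whatever the potential. Its two doublets are non-central. A trimer is *active* in a cluster if all nodes of that cluster containing it, itself included, are non-central. The next lemma shows that an active trimer is felt at both ends of the cluster at leading order, however far away they are.

**Lemma 4.** Let $y$ be the middle site of an active trimer. The functions $u^\pm=\partial\ln|g^\pm|/\partial v_y$ are linearly independent on every open set.

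*Proof.* We use induction over the nodes containing $y$. Suppose $au^-+bu^+=0$, and put
$$\rho=K_1/K_2,\qquad f(\rho)=\rho\,\partial_\rho\big(a\ln|\gamma^-|+b\ln|\gamma^+|\big).$$
By Lemma 2(b), it suffices to show that $f=0$.

For the trimer itself, the relation reads $f(\rho)\,\partial_{v_y}\ln\rho=0$. Since $\rho=(v_y-v_{y+1})^2/(v_{y-1}-v_y)^2$, we get $f=0$.

At a higher node, $J_1$ and $J_2$ do not depend on $v_y$. According to which child contains $y$, Eq. (9) gives
$$au_1^-+fu_1^+=0,\qquad f\,(u_2^--u_2^+)=0,\qquad\text{or}\qquad bu_3^+-fu_3^-=0.$$
We can vary $\rho$ through $J_1$ without changing the children, so $f$ is constant. The induction hypothesis then gives $f=0$. ∎

*Proof of Eq. (4).* Let $k\ge2$. Consider the event that the cut lies immediately to the right of a spin in the middle child of a node $\mathcal C$ of level $k$. Its probability is $2^{-k-1}\cdot\frac12\cdot2^{k-1}=\frac18$. Given this event, the outer children are independent, unbiased $(k-1)$-clusters. As the entropy is non-negative, we may discard all other cases.

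*Step 1: active trimers are numerous.* Let $T_\ell$ be the number of active trimers in a random $\ell$-cluster with a random label. Then $\mathbb ET_1=1/4$.

For an odd number $n$ of spins, the mean of $1/(2j+1)$ is $2^{-n}\binom n{(n+1)/2}\le n^{-1/2}$. Convexity gives
$$\mathbb En_\ell^{-1/2}\le\Big(\frac12+\frac1{2\sqrt3}\Big)\mathbb En_{\ell-1}^{-1/2},$$
so that $\mathbb En_\ell^{-1/2}\le(4/5)^\ell$.

Condition on one child of a node of level $\ell$, with its label. By Lemma 2(c), applied to the dimensions of the other two, the node is central with probability at most
$$\delta_\ell=\min\big(3/4,\ 6(4/5)^{\ell-1}\big).$$
Hence $\mathbb ET_\ell\ge(2-\frac32\delta_\ell)\,\mathbb ET_{\ell-1}$. The $\delta_\ell$ are summable, so $\mathbb ET_\ell\ge c_12^\ell$ with $c_1>0$.

Put $R=c_12^{k-2}$. Since $T_\ell\le n_\ell$, the Paley–Zygmund inequality gives $T_{k-1}\ge R$ with probability at least $c_1^2/6$.

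Call a label of $\mathcal C$ *good* if its top node is non-central and each outer child has at least $R$ active trimers. By Lemma 2(c), a label is good with probability at least $c_2=\frac14(c_1^2/6)^2$.

*Step 2: the good part of the state has small purity.* Let $\psi_{\mathcal C}$ be the initial state of the cluster, and define
$$\chi=\sum_{\alpha\text{ good}}e^{-iE_\alpha t}P_\alpha\psi_{\mathcal C},\qquad\omega=\|\chi\|^2.$$
Averaging over initial orientations gives the uniform trace, so $\mathbb E\omega\ge c_2$. Let $\Pi=\mathrm{Tr}\,(\mathrm{Tr}_{\rm right}|\chi\rangle\langle\chi|)^2$.

Split a label into its part $a$ on nodes entirely to the left of the cut, its part $b$ on nodes entirely to the right, and the rest. At most $k$ nodes straddle the cut, each with at most $27^k$ branches. A pair $(a,b)$ thus has at most $Q=27^{k^2}$ completions. Since $\psi_{\mathcal C}$ is a product state, $\|P_\alpha\psi_{\mathcal C}\|^2\le\pi(a)\pi(b)$, where $\pi$ denotes Born probabilities in $\psi_{\mathcal C}$.

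Expand $\Pi$ over four labels. A term vanishes unless their left and right parts have the form
$$(a,b),\quad(a',b),\quad(a',b'),\quad(a,b').$$
Its modulus is then at most $\pi(a)\pi(a')\pi(b)\pi(b')$, and its frequency is $\Phi=E_1-E_2+E_3-E_4$.

Suppose that a trimer of the first child, centered at $y$, is active in $a$ and is a quartet in $a'$. Suppose also that a trimer of the third child, centered at $y'$, is active in $b$ and is a quartet in $b'$.

Apply $\partial_{v_y}\partial_{v_{y'}}$ to Eq. (10). Only the top node contains both sites. For labels 2, 3 and 4, its leading energy is independent of $v_y$ or of $v_{y'}$. Only label 1 remains:
$$\partial_{v_y}\partial_{v_{y'}}\Phi=\varepsilon^{2k}\,u_1^+u_3^-\,K_1K_2\,\partial_1\partial_2\lambda+O(\varepsilon^{2k+1}).$$
The factors $u_1^+$ and $u_3^-$ are almost surely nonzero by Lemma 4. So is $\partial_1\partial_2\lambda=\partial_2\langle A\rangle$, because $\langle A\rangle$ is homogeneous of degree zero and not constant on a non-central branch.

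Thus $\Phi$ almost surely has a nonzero term of order at most $2k<s$. The dephasing rule removes its contribution.

In a surviving term, therefore, either $a'$ has no quartet among the active trimers of the first child, or $b'$ has none among those of the third. In $\psi_{\mathcal C}$ the trimers are quartets independently, each with probability $1$ or $1/3$. Hence
$$\limsup\mathbb E\,\Pi\le2Q^4(2/3)^R.\tag{12}$$

*Step 3: from purity to entropy.* Extend $\chi$ to the whole chain by the outer factors of Eq. (5). This changes neither $\omega$ nor $\Pi$. The exact state $\Psi$ then satisfies $|\langle\chi|\Psi\rangle|=\omega+o(1)$, uniformly in $L$.

Write $\Psi=\Psi_>+\Psi_<$, separating the Schmidt weights that are at least $\theta$ from those below $\theta$. The Schmidt coefficients of $\chi$ are at most $\Pi^{1/4}$, and those of $\Psi_>$ sum to at most $\theta^{-1/2}$. Therefore
$$\omega\le\Pi^{1/4}\theta^{-1/2}+\tfrac12\big(\omega+\|\Psi_<\|^2\big)+o(1).$$
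The entropy of $\Psi$ is at least $\|\Psi_<\|^2\ln(1/\theta)$. Choose $\theta=(2/3)^{R/4}$, average, and use Eq. (12) with Jensen's inequality:
$$\liminf S(t)\ge\frac18\cdot\frac R4\ln\frac32\,\Big[c_2-3Q\,(2/3)^{R/8}\Big].$$
Since $R=c_12^{k-2}$ and $\ln Q=k^2\ln27$, the bracket exceeds $c_2/2$ for large $k$. ∎

### F. Comparison with the simulations

Lemma 1 also describes the first step of the staircase. At times proportional to $W^2/|U|$, each 1-cluster evolves as a Heisenberg chain with couplings $-4U/[W^2(v_x-v_{x+1})^2]$. In the limit, the dynamics depends on $U$ and $W$ only through $Ut/W^2$. The collapse in the variable $Ut$ observed in Ref. [4] is therefore expected without MBL.

The weakest of these couplings has magnitude $|U|/W^2$. For $U=1$ and $W=16$, its inverse is 256, close to the crossover at $t\approx300$ reported there. This suggests that the crossover marks the end of the first step. The comparison is only indicative, since we have no error estimate at $W=16$.

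## III. Conclusions

We have analyzed the disordered Hubbard chain at strong disorder, on all time scales polynomial in $W$. For the initial states used in simulations, the charge is frozen and the spin correlator drops again at every scale $W^{2k}$.

For ternary states, the spin memory decays algebraically and the entropy grows as $t^{\ln2/(2\ln W)}$. In particular, no bound $S\le C\xi\ln t$ with $C$ independent of $W$ holds at long times for all product states. The effect requires interaction, since $H_{\mathcal C}$ vanishes at $U=0$.

Two questions remain open. First, we have not proved Theorem 2 for the uncorrelated ensemble. There, two clusters can merge into a singlet, or into a multiplet with a vanishing end factor, such as $j_1=2$, $j_2=3$, $j=2$. The next coupling then arises at a higher order, which we do not control.

Second, we take $W\to\infty$ at fixed $s$, so we make no claim about $t\to\infty$ at fixed $W$. The spin-assisted charge hopping proposed in Ref. [9] would occur beyond every time scale considered here.
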